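\documentclass{amsproc}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}

\def\Real{\mathbb{R}}
\def\Com{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Classification of four-dimensional Berwald spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holonomy algebras of four-dimensional Berwald spacetimes are classified. Nothing is assumed about symmetries, about the algebraic form of the Finsler function, or about its smoothness at the light cone. The algebras that preserve no Lorentzian metric form fifteen families, and the corresponding spacetimes are described around every point by explicit formulas. Exactly five holonomy algebras violate the conjecture that a Berwald spacetime with symmetric Ricci tensor is metrizable. A Ricci-flat Berwald spacetime is shown either to have the connection of a Ricci-flat Lorentzian metric or to be a Bogoslovsky spacetime of an explicit form.
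\end{abstract}

\maketitle

\section*{Introduction}

This paper solves the local classification problem for Berwald spacetimes of dimension four. These are the Finsler spacetimes whose geodesics come from an affine connection. Most of the known exact solutions of Finsler gravity belong to this class, see \cite{He}.

Positive definite Berwald spaces were classified by Szab\'o \cite{Sz}. Their holonomy groups are compact, so their connections are Levi-Civita connections of Riemannian metrics. Fuster, Heefer, Pfeifer and Voicu \cite{FHPV} showed that a Berwald spacetime need not be metrizable in this sense, and they called for a classification of Berwald spacetimes. Their examples have non-symmetric Ricci tensor. In \cite{HPVF,He} it was conjectured that this is the only obstruction to local metrizability.

The available classifications assume a symmetry or a special form of the metric or of the connection. Cosmological Berwald spacetimes were found in \cite{HPV} and spherically symmetric ones in \cite{CPV}. The metrizability of the latter is studied in \cite{VE}, and their vacuum equations in \cite{VPC,VBP}. The $m$-Kropina metrics are treated in \cite{FPP,HPVF,He2}. The recent work \cite{CVEP} deals with connections that have vectorial non-metricity.

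Our approach comes from the work of Dikarev and Galaev \cite{DG} on weighted parallel spinors of Lorentzian Weyl connections. They determine which holonomy algebras annihilate such a spinor. The null rotations fix the boost weight of the spinor, and then each dilation in the algebra has to be compensated by a boost. The resulting algebras are integrated in Walker coordinates. We put the Finsler function in the place of the spinor. No conformal structure is now given, so the list of Weyl holonomy algebras \cite{Di} does not suffice. We show that the convexity of the light cone, together with the Bianchi identity, can replace that list.

Section \ref{sec1} recalls the definitions. In Section \ref{sec2} we study Lie algebras that preserve a Lorentz norm and introduce fifteen families of them. In Section \ref{sec3} we prove that these are exactly the holonomy algebras of four-dimensional Berwald spacetimes that preserve no Lorentzian metric. Section \ref{sec4} gives the local form of the corresponding spacetimes, valid around every point. In Section \ref{sec5} we find all exceptions to the conjecture on the symmetric Ricci tensor, and all non-metrizable Ricci-flat Berwald spacetimes of dimension four.

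\section{Berwald spacetimes}\label{sec1}

Throughout the paper $V=\Real^4$ and $\dim M=4$. A {\it Lorentz norm} on $V$ is a pair $(T,F)$ with the following properties:
\begin{itemize}
\item $T\subset V$ is a non-empty open convex cone whose closure contains no line;
\item $F:T\to(0,\infty)$ is smooth, positively homogeneous of degree one, and tends to zero at $\p T$;
\item the Hessian of $F^2$ has signature $(+,-,-,-)$, or equivalently, $\Hess\ln F$ is negative definite.
\end{itemize}
No regularity of $\p T$ is required.

A {\it Finsler spacetime} is a connected manifold $M$ with an open set $\mathcal T\subset TM$ and a smooth function $F$ on $\mathcal T$ that extends continuously by zero to $\p\mathcal T$ and defines a Lorentz norm on each tangent space. This is the timelike part of the definition in \cite{FHPV}, with the usual convexity of the cones made explicit. The spacetime is {\it Berwald} if its geodesic spray is the spray of a torsion-free connection $\nabla$. Equivalently, the parallel transport of some torsion-free connection $\nabla$ preserves $\mathcal T$ and $F$. This connection is determined by $F$.

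Let $M$ be simply connected, and let $\nabla$ be a torsion-free connection with holonomy algebra $\g\subset\gl(V)$ and holonomy group $G$. By parallel transport, the Berwald structures with the connection $\nabla$ correspond bijectively to the $G$-invariant Lorentz norms $F_0$ on $V$. In the same way, $\nabla$ is the Levi-Civita connection of a metric of a given signature if and only if $\g$ preserves a scalar product of that signature. We call $\g$ {\it Lorentzian} if it preserves a Lorentzian scalar product.

Local sections of the holonomy bundle are coframes $\eta:TM\to V$ such that
\begin{equation}\label{str}F=F_0\circ\eta,\qquad d\eta=-\varpi\wedge\eta,\end{equation}
where the connection form $\varpi$ takes values in $\g$. Such a coframe may be multiplied by any $G$-valued function. Conversely, a coframe satisfying \eqref{str} with a $\g$-valued form $\varpi$ defines a Berwald spacetime with holonomy algebra contained in $\g$.

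We use Berger's criterion \cite{Be}, which follows from the Ambrose--Singer theorem: $\g$ is spanned by the values of its {\it algebraic curvature tensors}. These are the maps $R:\Lambda^2V\to\g$ that satisfy the Bianchi identity
$$R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0.$$

\section{Lie algebras preserving a Lorentz norm}\label{sec2}

An endomorphism $A$ is called {\it elliptic} if the group $e^{\Real A}$ is bounded. The first statement of the next lemma is a form of the well-known properness of the action of the automorphism group of a convex cone, cf.\ \cite{Vi}.

\begin{lemma}\label{lem1}
Let $\g\subset\gl(V)$ preserve a Lorentz norm $(T,F)$, and let $A\in\g$ be non-zero.
\begin{itemize}
\item[1)] If for some $y\in T$ the curve $e^{tA}y$ is bounded on a half-line, then $A$ is elliptic.
\item[2)] If the real parts of the eigenvalues of $A$ are all non-negative or all non-positive, and not all zero, then $A$ has a non-trivial Jordan block with eigenvalue $0$.
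\item[3)] A compact linear group that preserves $T$ fixes a vector of $T$.
\item[4)] If the spectrum of $A$ is purely imaginary, then either $A$ is elliptic of rank two, or $A$ is nilpotent with Jordan blocks of sizes $3$ and $1$ and $A^2T\subset\overline T$. In particular, $A^2\neq0$.
\end{itemize}
\end{lemma}

{\bf Proof.} 1) Let the curve be bounded for $t\geq0$. Since $F$ is constant on it and tends to zero at $\p T$, the curve lies in a compact subset of $T$. For $w$ in this subset, the sets $T_w=T\cap(w-T)$ are uniformly bounded and contain balls of a fixed radius. As $e^{tA}T_y=T_{e^{tA}y}$, both $e^{tA}$ and its inverse are bounded for $t\geq0$.

2) Otherwise $e^{tA}$ is bounded on a half-line, although $A$ is not elliptic.

3) Average any vector of $T$ over the group.

4) Let $A$ be nilpotent and $y\in T$. The polynomial curve $e^{tA}y$ has even degree, since otherwise $\overline T$ would contain its leading coefficient with both signs. As $T$ is open, we get $A^3=0$, $A^2\neq0$ and $A^2y\in\overline T$. If $A$ is elliptic, then it has a kernel by 3), so its rank is two. In the remaining case the non-zero eigenvalues of $A$ are $\pm i\lambda$, and its nilpotent part $A_n\neq0$ satisfies $A_n^2=0$. Then $e^{tA}=\id+tA_n$ for $t\in\frac{2\pi}{\lambda}\mathbb Z$, and the convex set $T$ contains a line. This is impossible. \qed

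\medskip

Let $v,x,z,u$ be linear coordinates on $V$. We write endomorphisms as linear vector fields and put
$$N=u\p_x+x\p_v,\qquad N'=u\p_z+z\p_v,\qquad J=x\p_z-z\p_x,$$
$$E(a,b)=av\p_v+\tfrac{a+b}{2}x\p_x+bu\p_u,\qquad h=v-\frac{x^2}{2u}.$$
Then $Nh=0$ and $E(a,b)h=ah$.

Suppose that $N\in\g$. Then $u$ does not vanish on $T$, because the $N$-orbit of a point with $u=0$ is a line or a point. Changing the signs of all coordinates if necessary, we get $u>0$ on $T$. Lemma \ref{lem1} then gives
\begin{equation}\label{pv}\p_v\in\overline T,\qquad T+\Real_+\p_v\subset T.\end{equation}

Table \ref{tab1} lists the algebras that will occur. Its parameters satisfy $0<\theta,\sigma<1$, $\theta_i>0$, $\sum\theta_i=1$ and $\mu\in\Real$. In the types A1, A2, B2 and C we require $\theta\neq\frac12$; the value $\theta=\frac12$ gives Lorentzian algebras there. In the type C we put $E'=E(1-\theta,-\theta)+(\frac12-\theta)z\p_z$. In the type D, $\so(1,2)$ is the orthogonal algebra of $2uv-x^2$, and it acts trivially on $z$.

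\begin{table}[ht]
\caption{The algebras and their invariants}\label{tab1}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Type & Generators & Invariants\\
\hline
A1 & $(1-\theta)v\p_v-\theta u\p_u$ & $v^\theta u^{1-\theta},\ x,\ z$\\
A2 & $(1-\theta)v\p_v-\theta u\p_u,\ \ J$ & $v^\theta u^{1-\theta},\ \sqrt{x^2+z^2}$\\
A3 & $(1-\theta)v\p_v-\theta u\p_u,\ \ (1-\sigma)x\p_x-\sigma z\p_z$ & $v^\theta u^{1-\theta},\ x^\sigma z^{1-\sigma}$\\
A4 & $av\p_v+bu\p_u+cz\p_z$ with $\theta_1a+\theta_2b+\theta_3c=0$ & $v^{\theta_1}u^{\theta_2}z^{\theta_3},\ x$\\
A5 & $av\p_v+bu\p_u+cz\p_z+mx\p_x$ & $v^{\theta_1}u^{\theta_2}z^{\theta_3}x^{\theta_4}$\\
 & \quad with $\theta_1a+\theta_2b+\theta_3c+\theta_4m=0$ & \\
A6 & $z\p_z-u\p_v$ & $u,\ x,\ v+u\ln(z/u)$\\
A7 & $z\p_z-\theta u\p_v,\ \ x\p_x-(1-\theta)u\p_v$ & $u,\ v+u\ln(z^\theta x^{1-\theta}/u)$\\
\hline
B1 & $N,\ \ E(0,1-\theta)-\theta z\p_z$ & $h,\ u^\theta z^{1-\theta}$\\
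B2 & $N,\ \ E(1-\theta,-\theta)$ & $z,\ h^\theta u^{1-\theta}$\\
B3 & $N,\ \ E(0,1)-z\p_v$ & $z,\ h+z\ln(u/z)$\\
B4 & $N,\ \ E(1,0)-u\p_z$ & $u,\ z+u\ln(h/u)$\\
B5 & $N,\ \ z\p_z-u\p_v$ & $u,\ h+u\ln(z/u)$\\
B6 & $N,\ \ E(a,b)+cz\p_z$ with $\theta_1a+\theta_2b+\theta_3c=0$ & $h^{\theta_1}u^{\theta_2}z^{\theta_3}$\\
\hline
C & $N,\ N'$, and either $E'+\mu J$ or both $E'$ and $J$ & $(2uv-x^2-z^2)^\theta u^{1-2\theta}$\\
D & $\so(1,2),\ \ E(1-\theta,1-\theta)-\theta z\p_z$ & $(2uv-x^2)^{\theta/2}z^{1-\theta}$\\
\hline
\end{tabular}
\end{table}

For each type, let $P\subset V$ be the natural domain of the invariants. It is the set where $u>0$ and where each coordinate, quadratic form or function $h$ that is raised to a variable power, or occurs under a logarithm, is positive.

\begin{prop}\label{prop1}
Each algebra of Table \ref{tab1} preserves a Lorentz norm. If $(T,F)$ is any invariant Lorentz norm, then, after a change of signs of the coordinates that preserves the algebra, $T\subset P$ and $F$ is a function of the listed invariants.
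\end{prop}

{\bf Proof.} For A2 take $F=\sqrt{k^2-x^2-z^2}$ with $k=v^\theta u^{1-\theta}$. This is a Lorentz norm, since $k$ is a concave function of $v,u$ whose Hessian has radial kernel.

For the other types let $F$ be the geometric mean of the invariants, on the subset $T\subset P$ where all of them are positive. Up to a constant, $F$ is a product of positive powers of concave homogeneous functions $f_i$. These are taken among the coordinates, $h$, $v-\frac{x^2+z^2}{2u}$, and the logarithmic invariants. So $T$ is convex, and $\Hess\ln F\leq0$. The equality $\Hess\ln F(w,w)=0$ forces $df_i(w)=0$ and $\Hess f_i(w,w)=0$ for all $i$. The Hessians of $x^2/u$ and $u\ln(z/u)$, as functions of two variables, are semi-definite with radial kernels, and in each row this gives $w=0$. The $f_i$ are bounded on bounded subsets of $T$, and a bounded subset on which they are bounded away from zero is relatively compact in $T$. Hence $F$ tends to zero at $\p T$. Finally, a positive concave function is constant on each line of its domain, so $T$ and $\overline T$ contain no line.

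Now let $(T,F)$ be any invariant norm. We know that $u\neq0$ on $T$ for the types B, C and D. Suppose that one of the functions defining $P$ vanishes at $y\in T$. Using $N$, we may assume that $x=0$ for the types B and D; using $N$ and $N'$, we may assume that $x=z=0$ for the type C. In each row there is then a non-elliptic element whose orbit through $y$ is a line or is bounded on a half-line. (For A4 and A5 take an element that acts on two coordinates only. For B6 and D take $E(a,b)+cz\p_z$ with $a=0$ or $c=0$.) This is impossible, so all these functions have constant signs on $T$.

The signs of the coordinates may be adjusted without changing the algebra, with the exception of $z$ in B3. There $e^{tA}y/|t|\to z\p_v$ as $t\to-\infty$, where $A=E(0,1)-z\p_v$, so $z>0$ by \eqref{pv}. The function $h$ and the quadratic forms are positive by \eqref{pv} as well. Thus $T\subset P$. The common level sets of the invariants in $P$ are the orbits of the connected group, and the last claim follows. \qed

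\begin{prop}\label{prop2}
The trace-free algebras in Table \ref{tab1} are the algebra {\rm A3} with $\theta=\sigma=\frac12$ and the five algebras
\begin{equation}\label{five}
\begin{gathered}
{\rm A4},\ \theta_i=\tfrac13;\qquad {\rm A5},\ \theta_i=\tfrac14;\qquad {\rm B1},\ \theta=\tfrac35;\\
{\rm B6},\ (\theta_1,\theta_2,\theta_3)=(\tfrac38,\tfrac38,\tfrac14);\qquad {\rm D},\ \theta=\tfrac34.
\end{gathered}
\end{equation}
The first one preserves scalar products of signature $(2,2)$ only. No other algebra of the table preserves a scalar product of any signature.
\end{prop}

{\bf Proof.} The first claim follows from $\tr E(a,b)=\frac32(a+b)$. The invariant quadratic forms of the first algebra are the combinations of $uv$ and $xz$. The spectrum of an element of an orthogonal algebra is symmetric with respect to $0$. But each algebra in \eqref{five} contains an element with the spectrum $1,1,-2,0$ or $0,1,2,-3$. \qed

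\section{Holonomy of Berwald spacetimes}\label{sec3}

We can now state the main result.

\begin{theorem}\label{thHol}
Let $(M,F)$ be a simply connected four-dimensional Berwald spacetime. Its connection fails to be the Levi-Civita connection of a Lorentzian metric if and only if its holonomy algebra is conjugate to an algebra of Table \ref{tab1}. In that case $F$ is a function of the corresponding invariants. Every algebra of the table is the holonomy algebra of a Berwald spacetime.
\end{theorem}

{\bf Proof.} The last statement is proved in Example \ref{ex1} below. In view of Propositions \ref{prop1} and \ref{prop2}, it remains to show that a holonomy algebra $\g$ preserving a Lorentz norm $(T,F)$ is Lorentzian or appears in the table. If $\g$ is solvable, then by Lie's theorem its nilpotent elements form an ideal $\fn\supset[\g,\g]$. We distinguish four cases.

\smallskip

{\it Case 1: $\g$ is not solvable.} Then $\g$ contains a three-dimensional simple subalgebra $\fs$. By parts 3) and 4) of Lemma \ref{lem1}, $V=V_3\oplus V_1$ and $\fs=\so(V_3)$ for a definite or Lorentzian form on $V_3$. As an $\fs$-module,
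$$\gl(V)=\fs\oplus S^2_0V_3\oplus\big(\Hom(V_1,V_3)\oplus\Hom(V_3,V_1)\big)\oplus\big(\Real\id_{V_3}\oplus\Real\id_{V_1}\big).$$
The algebra $\g$ is the sum of its intersections with these four summands. It contains no non-zero element of square zero. Hence it does not contain $\mathfrak{sl}(V_3)$, so it meets $S^2_0V_3$ trivially, and it contains neither of the two spaces $\Hom$. Let $\fz$ be its intersection with the last summand. The two eigenvalues of a non-zero element of $\fz$ have opposite signs, so $\dim\fz\leq1$.

Suppose that $\g$ meets the third summand. The intersection is then a diagonal copy of $V_3$, which together with $\fs$ spans an orthogonal algebra of $V$. This algebra is not $\so(4)$, which fixes no vector, and not $\so(2,2)$, which has elements of square zero. A non-zero element of $\fz$ would not normalize the diagonal copy. Thus $\g=\so(1,3)$.

Otherwise $\g=\fs\oplus\fz$. If $\fz=0$, then $\g$ is Lorentzian. If $\fz\neq0$, then $V_1$ does not meet $T$ by part 1) of Lemma \ref{lem1}. So $\fs$ is non-compact, and $\g$ is of type D.

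\smallskip

{\it Case 2: $\g$ is solvable and $\dim\fn\geq2$.} Choose a basis $e_1,\dots,e_4$ in which the elements $A=(A_{ij})$ of $\fn$ are strictly upper triangular. Since $A^3=0$, one of the linear forms $A_{12},A_{23},A_{34}$ vanishes identically on $\fn$. If it is $A_{12}$, then all entries of $A^2$ are divisible by $A_{34}$. If it is $A_{34}$, then they are divisible by $A_{12}$. In both cases some non-zero element of $\fn$ has square zero. So $A_{23}=0$, and the only entry of $A^2$ is
$$(A^2)_{14}=A_{12}A_{24}+A_{13}A_{34}.$$
This quadratic form on $\fn$ is definite. Therefore $A\mapsto X=A_{24}e_2+A_{34}e_3$ is an isomorphism of $\fn$ onto $\langle e_2,e_3\rangle$. For $Y$ in this plane we have $A_XY=\beta(X,Y)e_1$ with a definite bilinear form $\beta$. The commutator $[A_X,A_Y]$ has square zero, so it vanishes and $\beta$ is symmetric. Adding a suitable vector of $\langle e_2,e_3\rangle$ to $e_4$, we achieve $A_{14}=0$ on $\fn$. Thus $\fn=\langle N,N'\rangle$ in suitable coordinates.

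We may assume that $u>0$ on $T$. The cone $T$ is determined by its intersection with the plane $x=z=0$. By \eqref{pv}, this intersection is $\{u>0,\ v>\kappa u\}$ for some $\kappa\in\Real$. After replacing $v$ by $v-\kappa u$, the cone $T$ is the future cone of $2uv-x^2-z^2$. Hence $\g\subset\co(1,3)$. Moreover, $\g$ preserves the line $\Real\p_v$, which is the common kernel of $\fn$. So $\g=\fa\ltimes\fn$, where $\fa$ consists of elements
$$E(a,b)+\tfrac{a+b}2z\p_z+jJ.$$
By part 1) of Lemma \ref{lem1}, applied to a point with $x=z=0$, each of them has $ab<0$ or $a=b=0$. The pairs $(a,b)$ therefore vanish or span a line $\Real(1-\theta,-\theta)$. Thus $\g$ is Lorentzian or of type C.

\smallskip

{\it Case 3: $\g$ is solvable and $\dim\fn=1$.} We may assume that $\fn=\Real N$ and that $u>0$ on $T$. The normalizer of $\Real N$ consists of the elements
\begin{equation}\label{norm}
(av+rz+su+nx)\p_v+(mx+nu)\p_x+(cz+tu)\p_z+bu\p_u,\qquad m=\tfrac{a+b}2.
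\end{equation}
Those with $n=0$ form a subalgebra. Hence $\g=\fa\oplus\Real N$, where $\fa$ is an abelian algebra of elements with $n=0$ that has no non-zero nilpotent elements. It acts on the hyperplane $x=0$ by triangular matrices with the eigenvalues $a,c,b$. The unipotent triangular changes of the coordinates $v,z,u$ preserve $N$.

The map $\fa\to\Real^3$ given by $(a,b,c)$ is injective, and by Lemma \ref{lem1} its image does not contain $(1,1,1)$. So $\dim\fa\leq2$. If $\fa=0$, then $\g$ is Lorentzian.

Let $\dim\fa=2$. The linear forms $a,b,c$ on $\fa$ are pairwise distinct, since otherwise the image would contain $(1,1,1)$. So $\fa$ may be made diagonal. Its image is then a plane that meets the closed positive octant only at the origin. Such a plane has a normal with positive entries, and we obtain B6.

Let $\fa=\Real A$. We may assume that the semisimple part of $A$ is diagonal. Then $r=0$ unless $a=c$, $t=0$ unless $b=c$, and $s=0$ unless $a=b$.

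We claim that $ac=0$. By Berger's criterion there is an algebraic curvature tensor $\omega\otimes A+\nu\otimes N$ with $\omega\neq0$. Put $\xi=a\,dv+r\,dz+s\,du$ and $\zeta=c\,dz+t\,du$. The Bianchi identity reads
$$b\,\omega\wedge du=0,\qquad\omega\wedge\zeta=0,\qquad m\,\omega\wedge dx+\nu\wedge du=0,\qquad\omega\wedge\xi+\nu\wedge dx=0.$$
The third equation gives $\nu\wedge du\wedge dx=0$, and then the fourth gives
$$\omega\wedge\xi\wedge du=\omega\wedge\xi\wedge dx=0.$$
Suppose that $ac\neq0$. Then $\xi,\zeta,dx,du$ is a basis of $V^*$, and $\omega$ is a non-zero multiple of $\xi\wedge\zeta$. The first equation gives $b=0$. The third one, multiplied by $du$, gives $m=0$. Hence $a=0$, a contradiction.

If two of the numbers $a,b,c$ have opposite signs, then either $a=0$ and $bc<0$, or $c=0$ and $ab<0$. In both cases $r=s=t=0$. We obtain B1, B2 or a Lorentzian algebra.

Otherwise part 2) of Lemma \ref{lem1} shows that two of these numbers vanish and belong to one Jordan block. So $A$ is proportional to one of
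$$E(0,1)+rz\p_v,\qquad E(1,0)+tu\p_z,\qquad z\p_z+su\p_v,$$
where $r$, $t$ or $s$ is non-zero. Rescaling $z$ turns the first two into B3 and B4. For the third one, $e^{\tau A}y/|\tau|\to-su\p_v$ as $\tau\to-\infty$, so $s<0$ by \eqref{pv}. Rescaling $v$ and $u$ by mutually inverse factors, we obtain B5.

\smallskip

{\it Case 4: $\g$ is solvable and $\fn=0$.} Then $\g$ is abelian, and we may assume that $\g\neq0$.

Let $\g=\Real A$, and let $\omega\otimes A$ be a non-zero algebraic curvature tensor. The form $\omega$ is divisible by each 1-form in the image of $A^*$, so the rank of $A$ is at most two. By Lemma \ref{lem1} there are three possibilities: $A$ is a rotation in a plane; $A$ has two real eigenvalues of opposite signs; $A$ has one non-zero eigenvalue and a nilpotent Jordan block of size two. So $\g$ is Lorentzian or of type A1 or A6.

Let $\dim\g\geq2$. We claim that either $\g$ is diagonalizable over $\Real$, or
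\begin{equation}\label{dec}V=U\oplus\Real e_1\oplus\Real e_2,\end{equation}
where $U$ is one of the algebras $\Com$ and $\Real[\varepsilon]$, $\varepsilon^2=0$, and $\g$ acts by multiplications by triples $(\lambda,c,d)\in U\oplus\Real\oplus\Real$.

Indeed, suppose that $\g$ contains a non-zero element with imaginary spectrum. By Lemma \ref{lem1} it is a rotation in a plane $U$, and its kernel meets $T$ in a two-dimensional cone. The algebra $\g$ preserves $U$ and the two edges of this cone, and we get \eqref{dec}. If there is no such element, consider the $k$ distinct real parts of the weights of $\g$. They embed $\g$ into $\Real^k$, and the image does not contain $(1,\dots,1)$. Hence $k\geq3$, and the claim follows.

Let $\g$ be diagonal in a basis $e_1,\dots,e_4$. By the Bianchi identity, $R(e_i,e_j)$ annihilates the other two basis vectors. If it is non-zero, its eigenvalues on $e_i$ and $e_j$ are non-zero and have opposite signs. Join $i$ and $j$ by an edge if this happens for some $R$. Then $\g$ is a direct sum over the connected components $S$ of this graph. A spanning tree shows that the summand corresponding to $S$ has dimension at least $|S|-1$. It contains no element of rank one, so it is a hyperplane $\sum_{i\in S}\theta_ia_i=0$ in the space of diagonal matrices supported on $S$. The coefficients $\theta_i$ have the same sign along each edge. The partitions $2+2$, $3+1$ and $4$ give A3, A4 and A5.

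Finally consider \eqref{dec}. For $X,Y\in U$ the Bianchi identity gives
$$R(X,Y)=(*,0,0),\qquad R(e_1,e_2)=(0,*,*),$$
$$R(X,e_1)=(\kappa_1X,c(X),0),\qquad R(X,e_2)=(\kappa_2X,0,d(X)),$$
where $\kappa_1,\kappa_2\in U$ and $c,d$ are linear forms on $U$. If $\kappa_i$ is invertible, then the kernel of $c$ or $d$ provides a non-zero element $(\lambda,0,0)\in\g$.

Let $U=\Real[\varepsilon]$. Lemma \ref{lem1} excludes all non-zero elements $(\lambda,0,0)$. So $\kappa_i\in\Real\varepsilon$, and $\g$ consists of elements $(s\varepsilon,c,d)$. It contains none of the three coordinate axes, so it is a plane $s+\theta_1c+\theta_2d=0$ with $\theta_1\theta_2\neq0$. The element $(0,\theta_2,-\theta_1)$ shows that $\theta_1\theta_2>0$. Rescaling $\varepsilon$, we obtain A7.

Let $U=\Com$. An element $(\lambda,0,0)\in\g$ has imaginary $\lambda$. If $\kappa_1\neq0$, then $\g$ contains $(i,0,0)$ and an element $(1,c,0)$. The first one fixes a vector of $T$ lying in $\langle e_1,e_2\rangle$. The orbit of this vector under the second one is bounded on a half-line, which is impossible. So $\kappa_1=0$, and likewise $\kappa_2=0$. As $\g$ has no elements of rank one, $R(X,e_i)=0$. Thus $\g$ is spanned by $(i,0,0)$ and one element $(0,c,d)$ with $cd<0$. It is Lorentzian or of type A2. \qed

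\medskip

The algebra of type C generated by $N,N',E'$ is the algebra $\g^{w,\mathfrak h}$ of \cite{DG} with $\mathfrak h=0$ and $w=2/(1-2\theta)$. The role of the algebra generated by $N,N',E',J$ as the symmetry algebra of the Bogoslovsky metric was pointed out in \cite{GGP}. Totally reducible holonomy algebras, such as A1--A5, are the subject of \cite{BB}. Logarithmic functions like those in A6 and A7 are known from generalized cusps in convex projective geometry \cite{BCL}.

\section{Local structure of Berwald spacetimes}\label{sec4}

From now on $v,x,z,u$ also denote local coordinates on $M$, and $\eta=(\eta^v,\eta^x,\eta^z,\eta^u)$.

\begin{theorem}\label{thAB}
Let $(M,F)$ be a simply connected Berwald spacetime with holonomy algebra $\g$ of type {\rm A1--A7} or {\rm B1--B6}. Then every point of $M$ has a coordinate neighbourhood on which $F=F_0\circ\eta$. Here $F_0$ is a $\g$-invariant Lorentz norm, and the components of $\eta$ are $dv,dx,dz,du$, apart from those listed below:
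\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
{\rm A1} & $\eta^v=e^{\varphi(v,u)}dv$\\
{\rm A2} & $\eta^v=e^{\varphi(v,u)}dv,\quad\eta^x=e^{\psi(x,z)}dx,\quad\eta^z=e^{\psi(x,z)}dz$\\
{\rm A3} & $\eta^v=e^{\varphi(v,u)}dv,\quad\eta^x=e^{\psi(x,z)}dx$\\
{\rm A4} & $\eta^v=e^{\varphi(v,z,u)}dv$\\
{\rm A5} & $\eta^v=e^{\varphi(v,x,z,u)}dv$\\
{\rm A6} & $\eta^v=dv+H(z,u)du$\\
{\rm A7, B3, B5} & $\eta^v=dv+H(x,z,u)du$\\
{\rm B1} & $\eta^v=dv+H(x,u)du,\quad\eta^z=e^{\varphi(z,u)}dz$\\
{\rm B2, B4} & $\eta^v=dv+H(v,x,u)du$\\
{\rm B6} & $\eta^v=dv+H(v,x,u)du,\quad\eta^z=e^{\varphi(z,u)}dz$
\end{tabular}
\end{center}
Conversely, for arbitrary functions $\varphi,\psi,H$ of the indicated variables and any $\g$-invariant Lorentz norm $F_0$, the function $F_0\circ\eta$ defines a Berwald spacetime with holonomy algebra contained in $\g$.
\end{theorem}

{\bf Proof.} We normalize a coframe satisfying \eqref{str}. In each case we also find $\varpi$ in terms of $\varphi,\psi,H$. The resulting formulas solve \eqref{str} for arbitrary functions, and this proves the converse.

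\smallskip

{\it Types {\rm A1--A5}.} Consider a block $\eta^1,\dots,\eta^k$ on which $\g$ acts by the matrices $\diag(a_1,\dots,a_k)$ with $\sum\theta_ia_i=0$. We have $d\eta^i=-a_i\wedge\eta^i$, so $\eta^i$ is proportional to an exact form $dy^i$. If $k=1$, then $\eta^1$ is closed. If $k\geq2$, we use $G$ to get $\eta^1=e^\varphi dy^1$ and $\eta^i=dy^i$ for $i>1$. Then $a_1+d\varphi$ is proportional to $dy^1$, and $a_i$ is proportional to $dy^i$ for $i>1$. The relation $\sum\theta_ia_i=0$ now says that $\varphi$ depends only on $y^1,\dots,y^k$ and that
\begin{equation}\label{conA}
a_i=\frac{\theta_1}{\theta_i}\,\varphi_{y^i}dy^i\quad(i>1),\qquad a_1=-\sum_{i>1}\varphi_{y^i}dy^i.
\end{equation}
For A2, the tensor $(\eta^x)^2+(\eta^z)^2$ is parallel. It descends to the local leaf space of its kernel, where we take isothermal coordinates $x,z$. The rotation part of $\varpi$ is the Levi-Civita form of this surface.

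\smallskip

In the remaining cases we denote the components of $\varpi$ by the letters used in \eqref{norm}; for A7 the relation $m=\frac{a+b}2$ is dropped. The structure equations are
\begin{equation}\label{strB}
\begin{aligned}
d\eta^u&=-b\wedge\eta^u,& d\eta^x&=-m\wedge\eta^x-n\wedge\eta^u,\\
d\eta^z&=-c\wedge\eta^z-t\wedge\eta^u,\quad& d\eta^v&=-a\wedge\eta^v-r\wedge\eta^z-s\wedge\eta^u-n\wedge\eta^x.
\end{aligned}
\end{equation}

{\it Types {\rm A6, A7, B5}.} Here $a=b=r=t=0$, so $\eta^u=du$. The form $\eta^z$ is proportional to an exact form, and we use $G$ to get $\eta^z=dz$. We can also arrange that $\eta^x=dx$. Indeed, for A6 this form is closed, and for A7 we rescale it. For B5 it is closed on the leaves $u={\rm const}$, so it equals $dx+fdu$, and we apply $e^{-fN}$.

Now $c$, $m$, $n$ are proportional to $dz$, $dx$, $du$ respectively, and $s$ is a combination of $c$ and $m$. So $\eta^v$ is closed on the leaves, and $\eta^v=dv+Hdu$. The last equation of \eqref{strB} says that $H$ depends only on the stated variables and that
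\begin{equation}\label{conB5}
c=H_zdz,\quad n=H_xdu\quad({\rm A6,B5});\qquad c=\frac{H_z}{\theta}dz,\quad m=\frac{H_x}{1-\theta}dx\quad({\rm A7}).
\end{equation}

{\it Types {\rm B1--B4, B6}.} Here $s=0$. Write $\g=\fa\oplus\Real N$ as in Section \ref{sec3}. We first show that the $\fa$-part of the curvature vanishes on $\ker\eta^u$. Denote the components of the curvature by $\hat a,\hat b$, and so on. They satisfy the Bianchi identity, which is obtained by equating to zero the right-hand sides of \eqref{strB} with hats added.

For B1--B3 the claim follows from $\hat b\wedge\eta^u=0$, and for B4 from $\hat t\wedge\eta^u=0$. For B6, on $\ker\eta^u$ we have $\hat b=0$, so $\hat a$, $\hat c$ and $\hat m$ are non-zero constant multiples of one 2-form. On $\ker\eta^u$ we also have $\hat c\wedge\eta^z=0$, $\hat m\wedge\eta^x=0$ and $\hat n\wedge\eta^x=0$, and hence $\hat a\wedge\eta^v=0$. So this 2-form is divisible by three independent 1-forms, and it vanishes.

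As $\g/\Real N\cong\fa$ is abelian, the $\fa$-part of $\varpi$ is closed on the leaves of $\ker\eta^u$. Multiplying $\eta$ by a suitable function with values in $\exp\fa$, we make this part equal to $A\eta^u$. Here $A$ is an $\fa$-valued function, and we denote its components by $a_0,b_0,c_0,m_0,r_0,t_0$.

By \eqref{strB}, $\eta^u=du$ and $d\eta^z=-c_0du\wedge\eta^z$. So $\eta^z=e^{\varphi(z,u)}dz$, and we take $\varphi=0$ if $c$ vanishes on $\fa$. The form $\eta^x$ is closed on the leaves, and as above we may assume that $\eta^x=dx$. Then $n=m_0dx+n_0du$ for a function $n_0$, and
$$d\eta^v=(a_0\eta^v+r_0\eta^z+n_0dx)\wedge du.$$
Hence $\eta^v=dv+Hdu$, where $H$ may depend on $v$ only if $a\neq0$ on $\fa$, and on $z$ only if $r\neq0$ on $\fa$. We have
\begin{equation}\label{conB}
a_0=H_v,\qquad r_0=H_z,\qquad c_0=-\varphi_u,\qquad n=m_0dx+H_xdu.
\end{equation}
The other components of $A$ are determined by the linear relations defining $\fa$. \qed

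\begin{theorem}\label{thCD}
Let $(M,F)$ be a simply connected Berwald spacetime. If its holonomy algebra is of type {\rm C}, then around every point there are coordinates in which
\begin{equation}\label{FC}
F=g^\theta(du)^{1-2\theta},\qquad g=2du\,(dv+W+Hdu)-\gamma.
\end{equation}
Here $\gamma$ and $W$ are $u$-families of Riemannian metrics and 1-forms in the variables $x,z$, and $H$ is a function of all coordinates. If the holonomy algebra is of type {\rm D}, then around every point there are coordinates in which
\begin{equation}\label{FD}
F=e^\varphi\alpha^{\theta/2}(dz)^{1-\theta}.
\end{equation}
Here $\alpha$ is a metric of signature $(+,-,-)$ in the variables $v,x,u$, and $\varphi$ is a function of all coordinates. Conversely, \eqref{FC} and \eqref{FD} always define Berwald spacetimes.
\end{theorem}

{\bf Proof.} For a metric $g$ and a 1-form $\xi$ put
$$K_\xi(X,Y)=\xi(X)Y+\xi(Y)X-g(X,Y)\xi^\sharp.$$
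Then $\nabla^g+K_\xi$ is the unique torsion-free connection with $\nabla g=-2\xi\otimes g$.

For the type C, the form $\eta^u$ is recurrent, and we use $G$ to get $\eta^u=du$. Then $b$ is proportional to $du$, and so is $a$, since $\theta a+(1-\theta)b=0$. The metric $g=2\eta^u\eta^v-(\eta^x)^2-(\eta^z)^2$ therefore satisfies $\nabla g=-2fdu\otimes g$ for a function $f$. Thus $\nabla=\nabla^g+K_{fdu}$, and $\nabla^gdu$ is proportional to $du\otimes du$. Choose coordinates in which the null vector field $du^\sharp$ is $\p_v$. The Lie derivative of $g$ along $\p_v$ is proportional to $du^2$, so $g$ has the Walker form \eqref{FC}. By Proposition \ref{prop1}, $F$ is a constant multiple of $g^\theta(du)^{1-2\theta}$, and we absorb the constant by rescaling the coordinates and $g$.

Conversely, for the metric in \eqref{FC} we have $\nabla^gdu=H_v\,du\otimes du$. The connection $\nabla^g+K_{fdu}$ preserves $F$ exactly when $-2\theta f+(1-2\theta)(H_v-2f)=0$, that is, when
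\begin{equation}\label{f}
f=\lambda H_v,\qquad\lambda=\frac{1-2\theta}{2(1-\theta)}.
\end{equation}

For the type D there are two complementary parallel distributions, of ranks three and one. Choose coordinates $v,x,u$ and $z$ adapted to them. Then $\eta^z$ is proportional to $dz$. The tensor $2\eta^u\eta^v-(\eta^x)^2$ is recurrent and has kernel $\Real\p_z$, so its Lie derivative along $\p_z$ is proportional to it. Hence it is conformal to a metric $\alpha$ independent of $z$, and we get \eqref{FD}.

Conversely, let $\xi$ be the restriction of $d\varphi/\theta$ to $\ker dz$. For coordinate fields $X,Y$ in $\ker dz$ put
\begin{equation}\label{conD}
\nabla_XY=\nabla^\alpha_XY+K_\xi(X,Y),\qquad\nabla_X\p_z=\nabla_{\p_z}X=0,\qquad\nabla_{\p_z}\p_z=\frac{\varphi_z}{1-\theta}\p_z,
\end{equation}
where $K_\xi$ is formed with $\alpha$. This torsion-free connection preserves \eqref{FD}. \qed

\medskip

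For $\xi'=\p_z\xi$, the curvature of \eqref{conD} satisfies
\begin{equation}\label{curvD}
R(\p_z,X)Y=K_{\xi'}(X,Y),\qquad R(\p_z,X)\p_z=-\frac{\theta}{1-\theta}\xi'(X)\p_z.
\end{equation}

The metrics \eqref{FC} are the Bogoslovsky, or $m$-Kropina, metrics with a closed null 1-form, and they are known to be Berwald \cite{FPP,HPVF}. Relation \eqref{f} is the relation between the Weyl form and $H$ found in \cite{DG}. The type A5 with equal exponents gives the classical conformally Berwald--Mo\'or metrics, cf.\ \cite{MS}.

\begin{ex}\label{ex1}\rm
We realize all algebras of Table \ref{tab1}. In Theorem \ref{thAB}, let $\varphi$ be the sum of all products of two distinct variables on which it may depend. Put $\psi=x^2$ for A2 and $\psi=xz$ for A3. Take $H$ as follows:
\begin{center}
\begin{tabular}{c|cccccc}
type & A6 & A7 & B1 & B2, B4, B6 & B3 & B5\\
\hline
$H$ & $zu$ & $xu+zu$ & $x^2$ & $x^2+v^2$ & $x^2+z^2$ & $x^2+zu$
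\end{tabular}
\end{center}
By \eqref{conA}, \eqref{conB5} and \eqref{conB}, the form $\varpi$ vanishes at the origin, so the curvature there is $d\varpi$. For A1--A5, $R(\p_i,\p_j)\neq0$ for each pair of coordinates in one block, and these elements span $\g$. For A6 and A7, $\g$ is spanned by $R(\p_z,\p_u)$ and $R(\p_x,\p_u)$. For the types B, $R(\p_x,\p_u)=2N$, while $R(\p_v,\p_u)$ and $R(\p_z,\p_u)$ span $\fa$.

For the type D take $\alpha=2dudv-dx^2$ and $\varphi=xz$. By \eqref{curvD}, $R(\p_z,\p_x)$ spans the centre of $\g$, while $R(\p_z,\p_u)$ and $R(\p_z,\p_v)$ generate $\so(1,2)$.

The algebras of type C appear in Dikarev's list as $\g^{\alpha,0,1,\mathfrak h}$, with $\mathfrak h=0$ or $\so(2)$, and as $\g^{\theta,3,\so(2),\varphi}$ (in his notation). By \cite[Th.~5]{Di}, each of them is the holonomy algebra of a Weyl connection. This connection is Berwald by Proposition \ref{prop1}. The proof of Theorem \ref{thHol} is now complete.
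\end{ex}

\section{The Ricci tensor}\label{sec5}

Let $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$ be the Ricci tensor of $\nabla$. The Finslerian Ricci curvature of a Berwald spacetime is the quadratic form $\Ric(Y,Y)$. The spacetime is called {\it Ricci-flat} if this form vanishes, that is, if the symmetric part $\Ric^s$ is zero.

We first determine the exact range of validity of the conjecture from \cite{HPVF,He} in dimension four.

\begin{theorem}\label{thSym}
Let $(M,F)$ be a simply connected four-dimensional Berwald spacetime with symmetric Ricci tensor. Its connection is the Levi-Civita connection of a pseudo-Riemannian metric if and only if its holonomy algebra is none of the five algebras \eqref{five}. Each of these five algebras occurs for a Berwald spacetime with symmetric Ricci tensor that is not locally metrizable.
\end{theorem}

{\bf Proof.} The Bianchi identity gives $\Ric(Y,Z)-\Ric(Z,Y)=-\tr R(Y,Z)$. By the Ambrose--Singer theorem, $\Ric$ is symmetric if and only if $\g$ is trace-free. Now apply Theorem \ref{thHol} and Proposition \ref{prop2}. For these five algebras, the curvature at the origin in Example \ref{ex1} generates $\g$. So no neighbourhood of the origin is metrizable. \qed

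\begin{ex}\rm
On $\Real^4$ consider
$$F^2=\Big(dv+x^2du-\frac{dx^2}{2du}\Big)(du)^{3/5}\big(e^{zu}dz\big)^{2/5},$$
on the cone where $du$, $dz$ and the first factor are positive. This Berwald spacetime has holonomy algebra B1 with $\theta=\frac35$. It has a parallel vector field $\p_v$ and a parallel volume form, and its Ricci tensor is symmetric. It has no parallel metric of any signature.
\end{ex}

\begin{theorem}\label{thRic}
Let $(M,F)$ be a simply connected four-dimensional Ricci-flat Berwald spacetime. Then either its connection is the Levi-Civita connection of a Ricci-flat Lorentzian metric, or its holonomy algebra is of type {\rm C}. In the second case, around every point $F$ is given by \eqref{FC} with
$$\gamma=dx^2+dz^2,\qquad W=W^1dx+W^2dz,\qquad H=v\,\phi(x,z,u)+H_0(x,z,u).$$
Moreover, with $B=\p_xW^2-\p_zW^1$, the function $\phi+i(1-\theta)B$ is holomorphic in $x+iz$, and
\begin{equation}\label{poisson}
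\Delta H_0=(\p_u+\phi)\Div W+2(W^1\phi_x+W^2\phi_z)-\tfrac12B^2+2\lambda\phi_u+2\lambda(1-\lambda)\phi^2.
\end{equation}
Here $\Delta$ and $\Div$ refer to $\gamma$, and $\lambda$ is given by \eqref{f}. Conversely, such data always define a Ricci-flat Berwald spacetime. For $\theta\neq\frac12$ it is not metrizable if $\phi$ depends on $x$ or $z$.
\end{theorem}

{\bf Proof.} We first show that for the types A, B and D the equation $\Ric^s=0$ implies $R=0$. Since these algebras are non-zero, this excludes them.

For a diagonal block we have $R(e_i,e_j)=k_{ij}(E_{ii}/\theta_i-E_{jj}/\theta_j)$, where $E_{ii}$ are the diagonal matrix units. Then
$$2\Ric^s(e_i,e_j)=k_{ij}\Big(\frac1{\theta_i}+\frac1{\theta_j}\Big).$$
The second factor of A2 is a Riemannian surface, and its curvature is determined by its Ricci tensor. This settles A1--A5.

By \eqref{conB5}, the form $\Ric^s$ equals
$$H_{xx}du^2-(H_{xz}dx+H_{zu}du)\,dz\qquad\text{for A6 and B5,}$$
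$$-\frac1\theta(H_{xz}dx+H_{zu}du)\,dz-\frac1{1-\theta}(H_{xz}dz+H_{xu}du)\,dx\qquad\text{for A7.}$$
If it vanishes, then the forms in \eqref{conB5} are closed, and $R=0$.

Consider B1--B4 and B6. Let $A_v,A_x,A_z$ be the derivatives of the $\fa$-valued function $A$ along the frame dual to $\eta$, and denote their components by $a_v,b_v$, and so on. By \eqref{conB},
$$c_v=c_x=a_z=r_v=t_z=0.$$
The $\fa$-part of the curvature is $dA\wedge du$. Its $N$-part is
$$dn+(m-b)\wedge n=(m_v\eta^v+m_z\eta^z)\wedge dx+(a_x\eta^v+r_x\eta^z+k\,dx)\wedge du$$
for some function $k$. Taking the trace, we get
\begin{multline*}
2\Ric^s=(a_v-3b_v)\,\eta^u\eta^v+(a_v+b_v)(\eta^x)^2+(3a_x-b_x)\,\eta^u\eta^x\\
+(2c_z-3b_z)\,\eta^u\eta^z+2k\,(\eta^u)^2.
\end{multline*}
Table \ref{tab1} shows that an element of $\fa$ with $c=0$ has $ab\leq0$, and that an element with $a=0$ has $bc\leq0$. So $\Ric^s=0$ implies that $k=0$ and that $A_v,A_x,A_z$ have zero eigenvalues. As $\fa$ has no non-zero nilpotent elements, they vanish. Hence $R=0$.

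For the type D, formulas \eqref{curvD} give
$$2\Ric^s(\p_z,Y)=-\Big(3+\frac\theta{1-\theta}\Big)\xi'(Y),\qquad Y\in\ker dz.$$
So $\xi'=0$. On each leaf $z={\rm const}$, $\nabla$ is the Levi-Civita connection of $e^{2\varphi/\theta}\alpha$, and $\Ric$ restricts to the Ricci tensor of this metric. A Ricci-flat metric in dimension three is flat, so $R=0$.

It remains to solve the equation for \eqref{FC}. The standard formula for the Ricci tensor of the Weyl connection $\nabla^g+K_{fdu}$ gives
$$\Ric^s=\Ric^g-2\big(df\,du+(fH_v-f^2)du^2\big)-f_v\,g.$$
For the Walker metric $g$ we have
$$\Ric^g_{vv}=\Ric^g_{vi}=0,\qquad\Ric^g_{uv}=H_{vv},\qquad\Ric^g_{ij}=\Ric^\gamma_{ij},\qquad i,j\in\{x,z\}.$$
Thus $\Ric^s_{uv}=(1-2\lambda)H_{vv}$, where $1-2\lambda=\theta/(1-\theta)\neq0$. So $H=v\phi+H_0$ and $f=\lambda\phi$. The equation $\Ric^s_{ij}=0$ then says that the metrics $\gamma$ are flat. A $u$-dependent change of $x,z$ gives $\gamma=dx^2+dz^2$ and preserves the form \eqref{FC}. In these coordinates
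$$\Ric^g_{ux}=\phi_x-\tfrac12B_z,\qquad\Ric^g_{uz}=\phi_z+\tfrac12B_x,$$
$$\Ric^g_{uu}=\Delta H-(\p_u+\phi)\Div W-2(W^1\phi_x+W^2\phi_z)+\tfrac12B^2.$$
Since $1-\lambda=\frac1{2(1-\theta)}$, the equations $\Ric^s_{ux}=\Ric^s_{uz}=0$ become
$$\phi_x=(1-\theta)B_z,\qquad\phi_z=-(1-\theta)B_x.$$
These are the Cauchy--Riemann equations, and they imply $\Delta\phi=0$. The equation $\Ric^s_{uu}=0$ is then \eqref{poisson}. Finally, $\tr R=4\lambda\,d\phi\wedge du$, and this form vanishes for a metrizable connection. \qed

\begin{ex}\rm
Let $\theta\neq\frac12$, and put
$$\phi=x,\qquad W=-\frac{z^2}{2(1-\theta)}dx,\qquad H_0=\frac{\lambda(1-\lambda)}{6}x^4-\frac{3-2\theta}{24(1-\theta)^2}z^4.$$
Then \eqref{FC} is a non-metrizable Ricci-flat Berwald spacetime on $\Real^4$. Solutions of this kind were first found in \cite{FPP}. Theorem \ref{thRic} shows that in dimension four there are no non-metrizable Ricci-flat solutions outside the Bogoslovsky class.
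\end{ex}

\medskip

We end with a comparison with the earlier results. The works \cite{HPV,CPV,VE,VPC} assume at least spherical symmetry, and \cite{FPP,HPVF,He2,CVEP} start from an ansatz for the metric or the connection. Theorems \ref{thHol}--\ref{thRic} need neither assumption. On the other hand, several of those works allow pseudo-Finsler metrics that have no convex timelike cone on whose boundary they vanish. Such metrics are not spacetimes in our sense, and they are not covered here. The proof of Theorem \ref{thHol} uses the dimension in an essential way, and we do not obtain a classification in dimensions greater than four.

\end{document}
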